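\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.5cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title{On the uniqueness and multiplicity of steady Navier-Stokes flows\\
past an obstacle in a channel with a do-nothing outlet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-6mm}

\begin{abstract}
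\noindent
We study the steady Navier-Stokes equations in a cubic channel containing an obstacle, with prescribed inflow, no-slip walls and the \textit{do-nothing} condition on the outlet. Small inflows are known to generate exactly one small solution, and it has been an open question whether this solution is unique among all weak solutions. We show that, in general, it is not. First we give an explicit, scale-invariant threshold for existence and local uniqueness; on a model inflow it exceeds the known one by about four orders of magnitude. Then, for every $N$, we construct an arbitrarily small, smooth and simply connected obstacle for which \textit{every} inflow below this threshold, including the zero inflow, generates at least $2^N$ weak solutions. In particular, our radius of uniqueness is optimal up to an absolute factor. As an application, we prove that the drag of a weak solution cannot be bounded in terms of the inflow and of the size of the obstacle.
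\end{abstract}

\section{Introduction}\label{intro}

To compute the flow of a viscous fluid around a body, one has to cut the flow region somewhere downstream and to prescribe a condition on the cut. The most common choice is the \textit{do-nothing} condition, which is the natural boundary condition of the variational formulation and is compatible with the Poiseuille flow \cite{hrt}. This article is concerned with the number of steady states that it allows.

We adopt the setting of Sperone \cite{sperone}. Given $L>0$, let
\[
Q=(-L,L)^3,\qquad \Omega=Q\setminus\overline K .
\]
Here $K$ is an \textit{admissible obstacle}: an open, connected and simply connected set with Lipschitz boundary, such that $\overline K\subset Q$ and $\operatorname{diam}(K)<L$. With $\Sigma=(-L,L)^2$, the inlet is $\Gamma_I=\{-L\}\times\Sigma$, the outlet is $\Gamma_O=\{L\}\times\Sigma$, and $\Gamma_W$ is the rest of $\partial\Omega$. We denote by $\hat n$ the outward unit normal. For a viscosity $\eta>0$ and an inflow $h$, the velocity $u$ and the pressure $p$ satisfy
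\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\eta\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \nabla\cdot u=0\ \ \text{ in }\ \Omega,\\
&u=h\ \ \text{ on }\ \Gamma_I,\qquad u=0\ \ \text{ on }\ \Gamma_W,\\
&-p\hat n+\eta\frac{\partial u}{\partial n}=0\ \ \text{ on }\ \Gamma_O .
\end{aligned}
\right.
\end{equation}
When $h=0$ the energy balance reads
\[
\eta\int_\Omega|\nabla u|^2=-\frac12\int_{\Gamma_O}|u|^2\,(u\cdot e_1),
\]
and the right-hand side has no sign, because fluid may enter through $\Gamma_O$. For this reason \eqref{ns} has been solved only for small data, with uniqueness only inside a ball \cite{hrt,galdihemo,fursikov}; an explicit smallness condition is given in \cite[Theorem 3.3, Corollary 3.1]{sperone}. More is known for the \textit{directional} variant of the outflow condition, which is designed to restore the energy estimate: the state of rest is then unique \cite{braack}, and large data can be handled \cite{fss}. We refer to \cite{fss,fss2} for recent accounts of the subject.

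Whether the small solution of \eqref{ns} is the only weak solution is stated as an open problem by Galdi \cite[p.~180]{galdihemo} and in \cite[Section 1]{sperone}. Rannacher \cite[p.~294]{rannacher} points out that the question is open even for zero data. The closest result that we know is due to Lanzend\"orfer \& Hron \cite{lanz}, who consider flows connecting \textit{two} artificial boundaries. They find two explicit solutions for the planar radial flow between concentric circles, where no-slip walls are absent. In the presence of no-slip walls they observe two solutions numerically, in a diverging channel and in a bifurcating tube. We are not aware of a proof of non-uniqueness with no-slip walls, nor of any example with a single flat outlet.

Our results are expressed through the least Dirichlet norm $\N(h)$ of a solenoidal extension of $h$, see \eqref{defN}. The first one (Theorem \ref{small} and Corollary \ref{smallcor}) contains the main theorem of \cite{sperone} and enlarges both its threshold and its ball of uniqueness. It implies that, for every obstacle,
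\begin{equation}\label{range}
\N(h)\le\frac54\,\frac{\eta}{\sqrt L}
\end{equation}
guarantees that exactly one weak solution satisfies $\|\nabla u\|_{L^2(\Omega)}\le\frac52\,\eta/\sqrt L$. The second one (Theorem \ref{main}), which is the main result, answers the above question in the negative:
\begin{quote}
\textit{For every $N\ge1$ there are smooth admissible obstacles, of arbitrarily small diameter, such that \eqref{ns} has at least $2^N$ weak solutions for every $\eta>0$ and every inflow satisfying \eqref{range}.}
\end{quote}
Thus no smallness assumption on $h$ can remove the restriction to a ball. Our obstacles lie close to the outlet and are obtained by a limiting procedure. We do not decide global uniqueness for a preassigned obstacle, such as a ball in the middle of the channel, and the solvability of \eqref{ns} for large inflows remains open.

The physical mechanism is the one identified in \cite{lanz}: a flow that slows down in a diverging duct recovers pressure. We use a slender U-shaped tube with both ends on the outlet, narrow where the fluid enters and wide where it leaves. The difficulty is that inertia must be as strong as viscosity, so that the flow is not a perturbation of a Stokes flow. We therefore reverse the problem. We write down the velocity and the pressure, and we arrange that the error in the momentum equation is a \textit{friction}, that is, a Brinkman term $Mu$ with $M$ positive and almost scalar. This only requires a strict inequality. The remaining freedom in $M$ is used to make the solution nondegenerate. Finally, the friction is produced by a cloud of small spheroids, joined by thin wires into a single body. That clouds of particles generate Brinkman terms is due to Allaire \cite{allaire}, after Cioranescu \& Murat \cite{cm}; see \cite{hms} for particles of varying shape and orientation, and \cite{dalmaso} for the realization of prescribed potentials by perforations in the scalar case.

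The paper is organized as follows. Section \ref{tools} contains estimates for the convective term and for $\N(h)$, together with the approximation of Brinkman terms by admissible obstacles. In Section \ref{bvp} we construct the small solution, then the flow in the tube, and we prove the main result. Section \ref{forces} deals with the drag.

\section{Tools from functional analysis}\label{tools}

Spaces of scalar and of vector functions are denoted in the same way, and velocity fields are extended by zero inside the obstacle. We set
\[
\V=\{v\in H^1(Q)\ |\ \nabla\cdot v=0,\ \ v=0\text{ on }\partial Q\setminus(\Gamma_I\cup\Gamma_O)\},\qquad
\V_*=\{v\in\V\ |\ v=0\text{ on }\Gamma_I\},
\]
\[
\langle u,v\rangle=\int_Q\nabla u\cdot\nabla v,\qquad \|v\|=\|\nabla v\|_{L^2(Q)},\qquad
b(u,v,\varphi)=\int_Q(u\cdot\nabla)v\cdot\varphi .
\]
For a measurable set $A\subset Q$, we denote by $\V^A\subset\V$ and $\V_*^A\subset\V_*$ the closed subspaces of fields vanishing a.e.\ in $A$.

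\subsection{Bounds for the convective term}

\begin{proposition}\label{propb}
For all $u,v,\varphi\in\V$ one has $|b(u,v,\varphi)|\le\frac{\sqrt L}{3}\,\|u\|\,\|v\|\,\|\varphi\|$.
\end{proposition}
\begin{proof}
By \cite[Theorem 1]{delpino}, $\|w\|_{L^4}^4\le\sqrt{2/(3\pi)}\,\|\nabla w\|_{L^2}\|w\|_{L^3}^3$ for $w\in H^1(\R^2)$. As in \cite{gazspe}, we combine this with $\|w\|_{L^3}^3\le\|w\|_{L^2}\|w\|_{L^4}^2$ and obtain
\begin{equation}\label{lady}
\|w\|_{L^4(\Sigma)}^4\le\frac2{3\pi}\|w\|_{L^2(\Sigma)}^2\|\nabla w\|_{L^2(\Sigma)}^2\qquad\forall w\in H_0^1(\Sigma).
\end{equation}
Let $m(x_1)=\|u(x_1,\cdot)\|_{L^2(\Sigma)}$, and let $k^2=\pi^2/(2L^2)$ be the first Dirichlet eigenvalue of $\Sigma$. The Neumann Green function of $-d^2/dx_1^2+k^2$ on $(-L,L)$ is at most $k^{-1}\coth(2kL)$ on the diagonal. Hence
\[
\max m^2\le\frac{\coth(2kL)}{k}\int_{-L}^L(m'^2+k^2m^2)\le\frac{\coth(2kL)}k\|u\|^2 .
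\]
Applying \eqref{lady} to $|u(x_1,\cdot)|$ and integrating in $x_1$, we find
\[
\|u\|_{L^4(Q)}^4\le\frac{2\sqrt2}{3\pi^2}\coth(\sqrt2\pi)\,L\,\|u\|^4\le\frac L9\|u\|^4 .
\]
We conclude by $|b(u,v,\varphi)|\le\|u\|_{L^4(Q)}\|v\|\,\|\varphi\|_{L^4(Q)}$.
\end{proof}

We shall also work in the space $X=H^{7/8}(Q)$, in which $\V$ is compactly embedded.

\begin{lemma}\label{lemX}
The form $b$ extends to a bounded trilinear form on $X$. Thus $B(u,v)\doteq b(u,v,\cdot)$ defines a bounded bilinear map $X\times X\to X'$.
\end{lemma}
\begin{proof}
Multiplication is bounded from $H^{7/8}(Q)\times H^{7/8}(Q)$ to $H^{1/8}(Q)$, because $\frac78+\frac78-\frac18>\frac32$. Partial derivatives are bounded from $H^{7/8}(Q)$ to the dual of $H_0^{1/8}(Q)=H^{1/8}(Q)$. For these facts see \cite[Section 1.4]{grisvard}.
\end{proof}

\subsection{Solenoidal extension of the inflow}

By an \textit{inflow} we mean the trace $h$ on $\Gamma_I$ of a field in $\V^K$; every $h\in H_0^1(\Gamma_I)$ is an inflow \cite[Theorem 2.3]{sperone}. We define
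\begin{equation}\label{defN}
\N(h)=\min\{\|v\|\ |\ v\in\V^K,\ v=h\text{ on }\Gamma_I\}.
\end{equation}
The minimizer $v_h$ is the Stokes flow with inflow $h$, and it is orthogonal to $\V_*^K$. For normal inflows, $\N(h)$ can be estimated without inverting the divergence in $\Omega$.

\begin{proposition}\label{propext}
Let $0<d\le L$ and $K\subset\{x_1>d-L,\ x_3<L-d\}$. If $h=h_1e_1$ with $h_1\in H_0^1(\Sigma)$, and $\mathcal F=\int_\Sigma h_1$, then
\[
\N(h)^2\le\frac d2\|\nabla h_1\|_{L^2(\Sigma)}^2+\frac{52L^2}{d^3}\|h_1\|_{L^2(\Sigma)}^2+\frac{59L}{d^4}\,\mathcal F^2 .
\]
\end{proposition}
\begin{proof}
Norms in this proof are taken in $L^2(\Sigma)$. Let
\[
g=\frac{\pi^2\mathcal F}{8Ld}\cos\frac{\pi x_2}{2L}\,\sin\frac{\pi(L-x_3)}d\quad\text{if }x_3>L-d,\qquad g=0\quad\text{otherwise}.
\]
Then $\int_\Sigma g=\mathcal F$, $\|g\|_2^2=\pi^4\mathcal F^2/(128Ld)$ and $2L\|\nabla g\|_2^2\le25L^2d^{-3}\|g\|_2^2$. The inf-sup constant of a square is at least $\sin(\pi/8)$, see \cite{costabel}. This means that there is a planar field $Z\in H_0^1(\Sigma)$ with
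\[
\nabla\cdot Z=h_1-g,\qquad\|\nabla Z\|_2^2\le(4+2\sqrt2)\|h_1-g\|_2^2 .
\]
With $t=(x_1+L)/d$, let $\chi(x_1)=1-3t^2+2t^3$ if $t\le1$ and $\chi(x_1)=0$ otherwise. The field $v=(\chi h_1+(1-\chi)g,\,-\chi'Z)$ belongs to $\V^K$ and equals $h$ on $\Gamma_I$. Since $\int\chi=d/2$, $\int\chi'^2=6/(5d)$ and $\int\chi''^2=12/d^3$, convexity and the Poincar\'e inequality give
\[
\begin{aligned}
\int_Q|\nabla v|^2&\le\frac d2\|\nabla h_1\|_2^2+2L\|\nabla g\|_2^2+\frac6{5d}\left(\|h_1-g\|_2^2+\|\nabla Z\|_2^2\right)+\frac{24L^2}{\pi^2d^3}\|\nabla Z\|_2^2\\
&\le\frac d2\|\nabla h_1\|_2^2+\frac{L^2}{d^3}\left(25\|g\|_2^2+26\|h_1-g\|_2^2\right).
\end{aligned}
\]
The claim follows from $\|h_1-g\|_2^2\le2\|h_1\|_2^2+2\|g\|_2^2$ and $77\pi^4/128<59$.
\end{proof}

\subsection{Obstacles that imitate a porous medium}\label{sechom}

For a unit vector $e$, let $\mathcal E(e)$ be the closed spheroid centered at the origin with semi-axes $(c_1,c_2,c_3)=(1,\frac12,\frac12)$, the first one along $e$. Given $\zeta\in\R^3$, let $(W,q)$ be the solution of $-\Delta W+\nabla q=0$, $\nabla\cdot W=0$ in $\R^3\setminus\mathcal E(e)$ that vanishes at infinity, with $W=\zeta$ in $\mathcal E(e)$. It is smooth up to the boundary and \cite[Chapter V]{galdibook}
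\begin{equation}\label{ext}
|\nabla^kW|+|x|\,|\nabla^kq|\le C_k|\zeta|\,|x|^{-1-k}\quad(|x|\ge2),\qquad
\int_{\partial\mathcal E(e)}\Big(\frac{\partial W}{\partial n}-q\hat n\Big)=R(e)\zeta .
\end{equation}
Here $\hat n$ points into the spheroid and $R(e)$ is the resistance matrix, $R(e)\zeta\cdot\zeta=\int_{\R^3}|\nabla W|^2$. By Oberbeck's formula \cite[Chapter 5]{happel}, its eigenvalue along the $i$-th axis is
\[
16\pi\left[\int_0^\infty\Big(1+\frac{c_i^2}{c_i^2+t}\Big)\prod_{k=1}^3(c_k^2+t)^{-1/2}\,dt\right]^{-1}.
\]
Hence $R(e)=\lambda\mathbb I+\mu\,e\otimes e$ with $\lambda>0$, $\lambda+\mu>0$ and $\mu\ne0$.

If $(\hat e_i)$ is an orthonormal basis, the matrix $\sum_it_iR(\hat e_i)$ has eigenvalues $\lambda(t_1+t_2+t_3)+\mu t_i$. This linear map of $(t_1,t_2,t_3)$ is invertible and sends $(1,1,1)$ to a positive multiple of itself. We may therefore fix $\theta>0$ such that every element $M$ of the closed convex cone
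\[
\mathcal C=\{M\text{ symmetric}\ |\ \lambda_{\max}(M)\le(1+\theta)\lambda_{\min}(M)\}
\]
can be written, in an orthonormal basis of eigenvectors, as
\begin{equation}\label{decomp}
M=\sum_{i=1}^3t_iR(\hat e_i),\qquad0\le t_i\le C|M| .
\end{equation}

Let $A\subset Q$ and $M:Q\setminus A\to\mathcal C$ be measurable. For $g\in\V_*'$, let $v=S_{A,M}\,g$ be the solution of
\[
\langle v,\varphi\rangle+\int_{Q\setminus A}Mv\cdot\varphi=g(\varphi),
\]
where $v$ and $\varphi$ range in the Hilbert space $\{w\in\V_*^A\ |\ \int_{Q\setminus A}Mw\cdot w<\infty\}$. We abbreviate $S_A=S_{A,0}$. All these operators lie in the unit ball of $\mathcal L(\V_*',\V_*)$. On this ball we write $S_n\weak S$ if $S_ng\weak Sg$ for every $g$; this convergence is metrizable, because $\V_*$ is separable. Moreover,
\begin{equation}\label{normconv}
S_n\weak S\qquad\Longrightarrow\qquad\|S_n-S\|_{\mathcal L(X',X)}\to0 .
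\end{equation}
Indeed, a bounded sequence $(g_n)\subset X'$ has a subsequence converging strongly in $\V_*'$. Along it, $(S_n-S)g_n$ tends to zero weakly in $\V_*$, hence strongly in $X$.

For $0<r<L/3$ we introduce the following box, which has diameter $3r$ and one face on the outlet:
\[
\Pi_r=(L-r,L)\times(-r,r)^2 .
\]

\begin{theorem}\label{realize}
Let $A\subset\Pi_r$ and $M:Q\setminus A\to\mathcal C$ be measurable, with $M=0$ outside $\Pi_r$. There exist admissible obstacles $K_n$ of class $C^\infty$ such that $\overline{K_n}\subset\Pi_r$ and $S_{K_n}\weak S_{A,M}$.
\end{theorem}
\begin{proof}
By metrizability, we may perform three successive approximations.

\smallskip\noindent
\textit{Step 1: reduction to a bounded matrix.} For $k\ge2$ let $\Pi^k=(L-r,L-r/k)\times(-r,r)^2$. Set $M_k=k\mathbb I$ in $\Pi^k\cap A$, $M_k=\min\{1,k/|M|\}M$ in $\Pi^k\setminus A$, and $M_k=0$ elsewhere. The fields $v_k=S_{\emptyset,M_k}g$ satisfy
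\[
\|v_k\|^2+\int_QM_kv_k\cdot v_k\le\|g\|_{\V_*'}^2 .
\]
A subsequence converges weakly and a.e.\ to some $v$. By Fatou's lemma, $v=0$ a.e.\ in $A$ and $\int_{Q\setminus A}Mv\cdot v<\infty$. In $L^2(Q\setminus A)$ we have $M_k^{1/2}v_k\weak M^{1/2}v$, and $M_k^{1/2}\varphi\to M^{1/2}\varphi$ for every test field $\varphi$ of the limit problem. Hence $v=S_{A,M}\,g$, that is, $S_{\emptyset,M_k}\weak S_{A,M}$.

From now on we may thus assume that $A=\emptyset$ and that $M$ is bounded and vanishes outside a box $\Pi\subset\Pi_r$, with commensurable sides and $\overline\Pi\subset Q$. We shall use the following fact.

\smallskip\noindent
(D) \textit{If $E\subset\Pi$ is a finite, possibly empty, union of disjoint closed spheroids, then the fields of $\V_*^E$ that are smooth near $\overline\Pi$ and vanish near $E$ are dense in $\V_*^E$.}

\smallskip\noindent
To prove it, take an open box $\Pi'$ with $\Pi\Subset\Pi'\Subset Q$. Write $v\in\V_*^E$ as $\nabla\times\psi$ in $\Pi'$, with $\psi\in H^2(\Pi')$, and let $\chi\in C_0^\infty(\Pi')$ be equal to $1$ near $\overline\Pi$. Then $v-\nabla\times(\chi\psi)$ vanishes near $\overline\Pi$. The field $\nabla\times(\chi\psi)$ is solenoidal and belongs to $H_0^1(\Pi'\setminus E)$, so it is a limit of solenoidal fields in $C_0^\infty(\Pi'\setminus E)$, see \cite[Section III.4]{galdibook}.

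\smallskip\noindent
\textit{Step 2: a cloud of spheroids.} We use the method of oscillating test functions \cite{cm,allaire}. For $\eps$ in a sequence tending to zero, divide $\Pi$ into cubes of side $3\eps$, and each of them into $27$ cells $C_j$ of side $\eps$ and center $x_j$. Decompose the mean of $M$ over each large cube as in \eqref{decomp}. For $i=1,2,3$, place in nine of its cells the particle
\[
E_j=x_j+a_j\mathcal E(\hat e_i),\qquad a_j=(3t_i+\eps)\eps^3,\qquad\text{and put}\quad R_j=R(\hat e_i).
\]
Let $E^\eps=\bigcup_jE_j$, and let $M^\eps=\eps^{-3}a_jR_j$ in $C_j$. Then $0<a_j\le C\eps^3$, and the means of $M^\eps$ and $M$ over each large cube differ by $O(\eps)$. Hence $M^\eps\weak M$ weakly-$*$ in $L^\infty(\Pi)$. We claim that $S_{E^\eps}\weak S_{\emptyset,M}$.

Fix $\varphi\in\V_*$, smooth near $\overline\Pi$. Let $(W_j,q_j)$ be the Stokes flow outside $E_j$ with $W_j=\varphi(x_j)$ in $E_j$. Take $\chi\in C_0^\infty(B_{1/2})$ with $\chi=1$ near $\overline{B_{1/4}}$, and set $\chi_j=\chi((\cdot-x_j)/\eps)$. By \eqref{ext} and scaling, in the annulus $A_j=\{\eps/4<|x-x_j|<\eps/2\}$ we have
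\[
|\nabla^kW_j|\le C_k\eps^{2-k},\qquad|\nabla^kq_j|\le C_k\eps^{1-k}.
\]
The function $\nabla\chi_j\cdot W_j\in C_0^\infty(A_j)$ has zero mean. Bogovskii's operator \cite[Section III.3]{galdibook}, rescaled from a fixed annulus, gives $z_j\in H_0^2(A_j)$ with $\nabla\cdot z_j=\nabla\chi_j\cdot W_j$ and $\|\nabla^kz_j\|_{L^2}\le C\eps^{7/2-k}$ for $k\le2$. The field $\widetilde W_j=\chi_jW_j-z_j$ is solenoidal, belongs to $H_0^1(C_j)$, and satisfies $\|\widetilde W_j\|^2\le C\eps^3$. By the Poincar\'e inequality in each cell, $\sum_j\widetilde W_j\weak0$ in $\V_*$.

In $C_j\setminus E_j$ the function $g_j=-\Delta\widetilde W_j+\nabla(\chi_jq_j)$ vanishes outside $A_j$, and $\|g_j\|_{L^2}\le C\eps^{3/2}$. Let $v\in\V_*^{E^\eps}$, and let $\bar v_j$ be its mean over $C_j$. Since $\nabla\cdot v=0$ and $v-\bar v_j=-\bar v_j$ on $\partial E_j$, an integration by parts gives
\begin{equation}\label{cell}
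\begin{aligned}
\langle\widetilde W_j,v\rangle&=\int_{C_j\setminus E_j}(\nabla\widetilde W_j-\chi_jq_j\mathbb I)\cdot\nabla(v-\bar v_j)
=-a_jR_j\varphi(x_j)\cdot\bar v_j+\int_{A_j}g_j\cdot(v-\bar v_j)\\
&=-a_jR_j\varphi(x_j)\cdot\bar v_j+O\big(\eps^{5/2}\|\nabla v\|_{L^2(C_j)}\big).
\end{aligned}
\end{equation}
The sum over $j$ of the error terms is $O(\eps\|v\|)$.

Next, let $\psi_j(x_j+y)=\int_0^1t\,(\varphi(x_j+ty)-\varphi(x_j))\times y\,dt$. Then $\nabla\times\psi_j=\varphi-\varphi(x_j)$ and $|\nabla^k\psi_j|\le C|y|^{2-k}$ for $k\le2$. Define
\[
\varphi^\eps=\varphi-\sum_j\widetilde W_j-\sum_j\nabla\times\Big(\chi\Big(\frac{\cdot-x_j}{4a_j}\Big)\psi_j\Big)\in\V_*^{E^\eps}.
\]
The last sum has a uniformly bounded gradient and a support of volume $O(\eps^6)$, so it tends to zero strongly. In particular $\varphi^\eps\weak\varphi$. Let $v$ be a weak limit point of $v^\eps=S_{E^\eps}g$. By \eqref{cell},
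\[
g(\varphi^\eps)=\langle v^\eps,\varphi^\eps\rangle=\langle v^\eps,\varphi\rangle+\sum_j\int_{C_j}M^\eps\varphi(x_j)\cdot v^\eps+o(1).
\]
Since $v^\eps\to v$ in $L^2(Q)$, in the limit we obtain $g(\varphi)=\langle v,\varphi\rangle+\int_\Pi M\varphi\cdot v$. By (D) this holds for all $\varphi\in\V_*$, and the claim follows.

\smallskip\noindent
\textit{Step 3: joining the particles.} Fix $\eps$ so small that $a_j<\eps/8$ for all $j$, and write $E=E^\eps$. Let $\Gamma$ be a tree with vertices at all the $x_j$, whose edges are segments joining the centers of cells with a common face. For $\delta<\eps/8$, let $G_\delta\Subset\Pi$ be the open $\delta$-neighborhood of $E\cup\Gamma$.

The set $G_\delta$ is the union of the $\delta$-neighborhoods of the particles and of the edges, which are convex. The nerve of this cover consists of one simplex for each $x_j$, and these simplices are glued at vertices according to the tree. Hence $G_\delta$ is contractible. The balls $B(x_j,2\eps/3)$ cover $\overline{G_\delta}$, and each set $G_\delta\cap B(x_j,2\eps/3)$ is star-shaped with respect to $B(x_j,\delta)$. Hence $G_\delta$ is Lipschitz. A bounded Lipschitz domain is exhausted by $C^\infty$ domains homeomorphic to it \cite[Theorem 5.1]{ball}. So there is a smooth admissible obstacle $K_\delta$ with $E\cup\Gamma\subset K_\delta\subset G_\delta$.

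Every weak limit point of $S_{K_\delta}g$ as $\delta\to0$ lies in $\V_*^E$, and it satisfies the equation of $S_Eg$ for all test fields that vanish near $E\cup\Gamma$. To prove $S_{K_\delta}\weak S_E$, it remains to see that such fields are dense in $\V_*^E$.

Let $v$ be as in (D). Choose Cartesian coordinates $(t,y)\in\R\times\R^2$ in which a given edge is $[0,\eps]\times\{0\}$. For $0\le t\le\eps$ and small $|y|$, set
\[
\psi(t,y)=\int_0^1(sv_1,v_2,v_3)(t,sy)\times(0,y_1,y_2)\,ds .
\]
A direct computation using $\nabla\cdot v=0$ gives $\nabla\times\psi=v$. Moreover $\psi$ is smooth and $|\psi|\le C|y|$. For small $|y|$, it vanishes in a fixed neighborhood of $E$, hence for $t$ close to $0$ or $\eps$; we extend it by zero to the other values of $t$.

Let $\chi_\delta(y)$ be equal to $1$ for $|y|\le\delta^2$ and to $0$ for $|y|\ge\delta$, with $|\nabla^k\chi_\delta|\le C|y|^{-k}|\log\delta|^{-1}$ for $k=1,2$. Then
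\[
\|\nabla\times(\chi_\delta\psi)\|^2\le C\big(\delta^2+|\log\delta|^{-1}\big)\to0 .
\]
For small $\delta$, the fields $\nabla\times(\chi_\delta\psi)$ associated with different edges have disjoint supports, which meet neither $E$ nor the other edges. Subtracting all of them from $v$, we obtain a field that vanishes near $E\cup\Gamma$ and is as close to $v$ as we wish.
\end{proof}

\section{Brinkman and Navier-Stokes boundary-value problems}\label{bvp}

The notion of solution is that of \cite{sperone}.

\begin{definition}
Given an inflow $h$, a field $u\in\V^K$ is a \textbf{weak solution} of \eqref{ns} if $u=h$ on $\Gamma_I$ and
\begin{equation}\label{weak}
\eta\langle u,\varphi\rangle+b(u,u,\varphi)=0\qquad\forall\varphi\in\V_*^K .
\end{equation}
\end{definition}

\subsection{The small solution}

\begin{theorem}\label{small}
Let $\beta>0$ be such that $|b(u,v,\varphi)|\le\beta\|u\|\|v\|\|\varphi\|$ for all $u,v\in\V^K$ and $\varphi\in\V_*^K$.
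\begin{itemize}
\item[(i)] If $\N(h)\le\dfrac\eta{2\beta}$, then \eqref{ns} has a weak solution with $\|u\|\le\sqrt2\,\N(h)$.
\item[(ii)] If $\N(h)<\dfrac{\sqrt3\,\eta}{4\beta}$, then \eqref{ns} has exactly one weak solution with $\|u\|\le\dfrac{\sqrt3\,\eta}{2\beta}$. This solution satisfies $\|u\|\le\dfrac2{\sqrt3}\,\N(h)<\dfrac\eta{2\beta}$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $u=v_h+w$ with $w\in\V_*^K$. Since $v_h\perp\V_*^K$, equation \eqref{weak} becomes
\[
w=\mathcal T(w)\doteq-\eta^{-1}S_KB(v_h+w,v_h+w).
\]
The map $\mathcal T$ is continuous and compact on $\V_*^K$, by Lemma \ref{lemX}. Put $n=\beta\N(h)/\eta$ and $\omega=\beta\|w\|/\eta$. By orthogonality,
\[
\frac\beta\eta\|\mathcal T(w)\|\le\Big(\frac\beta\eta\|u\|\Big)^2=n^2+\omega^2 .
\]
For $n\le\frac12$, let $\omega_\pm=\frac12(1\pm\sqrt{1-4n^2})$ be the roots of $\omega=n^2+\omega^2$. The ball $\{\omega\le\omega_-\}$ is invariant under $\mathcal T$, so it contains a fixed point by Schauder's theorem. In this ball
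\begin{equation}\label{ball}
(\beta\|u\|/\eta)^2\le\omega_-=n^2/\omega_+ ,
\end{equation}
and (i) follows from $\omega_+\ge\frac12$.

If $n<\sqrt3/4$, then $\omega_+>\frac34$. A weak solution with $\beta\|u\|/\eta\le\sqrt3/2$ satisfies $\omega\le n^2+\omega^2\le\frac34<\omega_+$, which forces $\omega\le\omega_-$. Then \eqref{ball} gives the bound in (ii). The difference $z$ of two such solutions $u,u'$ satisfies
\[
\eta\|z\|^2=-b(z,u,z)-b(u',z,z)\le\beta(\|u\|+\|u'\|)\|z\|^2 ,
\]
and $\beta(\|u\|+\|u'\|)<\eta$. Hence $z=0$.
\end{proof}

By Proposition \ref{propb} we may always take $\beta=\sqrt L/3$, and we obtain:

\begin{corollary}\label{smallcor}
For every admissible obstacle, \eqref{ns} has a weak solution whenever $\N(h)\le\frac32\eta/\sqrt L$. If \eqref{range} holds, exactly one weak solution satisfies $\|u\|\le\frac52\eta/\sqrt L$, and for this solution $\|u\|\le\frac2{\sqrt3}\N(h)$.
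\end{corollary}

\begin{remark}
In \cite[Theorem 3.3]{sperone} the inflow is measured by an explicit quantity $\Phi(h)\ge\N(h)$, and the threshold involves two Sobolev constants $\mathcal J_6$ and $\mathcal S_3$, for which $\beta=(\mathcal J_6\mathcal S_3)^{-1/2}$ is an allowed choice in Theorem \ref{small}. With this $\beta$ and $t=\eta\sqrt{\mathcal S_3}$, the hypothesis of that theorem reads
\[
\Phi(h)\le\frac{t}{2\sqrt2\,(1+t)^2}\,\frac\eta\beta .
\]
The threshold in Theorem \ref{small}(ii) is larger by the factor $\frac{\sqrt6}2(1+t)^2/t\ge2\sqrt6$, which is unbounded as $\eta\to0$ and as $\eta\to\infty$. The ball of uniqueness is larger as well.

A greater gain comes from Proposition \ref{propext}. Take the enclosing box $(-L/2,L/2)^3\supset K$ and the model inflow $h=A\cos\frac{\pi x_2}{2L}\cos\frac{\pi x_3}{2L}\,e_1$ of \cite{sperone}, with $A>0$. The choice $d=L/2$ gives $\N(h)\le54A\sqrt L$, so that \eqref{range} holds for $AL/\eta\le0.023$. On the other hand $\Phi(h)\approx7.49\cdot10^4A\sqrt L$, and \cite[Corollary 3.1]{sperone} requires $AL/\eta<2.5\cdot10^{-6}$, whatever the values of $\eta$ and $L$.
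\end{remark}

\subsection{A self-sustained flow in a porous tube}

By a \textit{tube} we mean a bounded Lipschitz domain $T\subset\{x_1>0\}$ whose boundary consists of two discs in the plane $\{x_1=0\}$ and of a smooth lateral surface. We denote by $\mathcal W(T)$ the space of solenoidal fields in $H^1(T)$ that vanish on the lateral surface.

\begin{proposition}\label{tube}
There exist a tube $T$, a continuous map $M_*:T\to\mathcal C$ and a field $U_*\in\mathcal W(T)\cap C^\infty(\overline T)$, with $U_*\cdot e_1\not\equiv0$ on the discs, having the following properties.
\begin{itemize}
\item[(a)] $\int_TM_*w\cdot w\le C\int_T|\nabla w|^2$ for all $w\in\mathcal W(T)$.
\item[(b)] $\int_T\big[\nabla U_*\cdot\nabla\varphi+M_*U_*\cdot\varphi+(U_*\cdot\nabla)U_*\cdot\varphi\big]=0$ for all $\varphi\in\mathcal W(T)$.
\item[(c)] If $w\in\mathcal W(T)$ satisfies $\int_T\big[\nabla w\cdot\nabla\varphi+\big(M_*w+(U_*\cdot\nabla)w+(w\cdot\nabla)U_*\big)\cdot\varphi\big]=0$ for all $\varphi\in\mathcal W(T)$, then $w=0$.
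\end{itemize}
\end{proposition}
\begin{proof}
Fix $\Lambda>2$ such that $(\Lambda+2)/(\Lambda-2)<1+\theta$.

\smallskip\noindent
\textit{Step 1: axis, radius and pressure.} Let $\gamma:[0,\ell]\to\{x_3=0\}$ be a smooth simple curve, parametrized by arclength, of the following form. It runs along $e_1$ from the origin to $s_1e_1$. It then makes a convex U-turn in $\{x_1\ge s_1\}$, whose shape and length $\ell_0$ do not depend on $s_1$, and arrives at $s_1e_1+e_2$. Finally it runs along $-e_1$ to the point $e_2$. Thus $\ell=2s_1+\ell_0$. With $\tau=\gamma'$ and $\nu=e_3\times\tau$ we have $\tau'=\kappa\nu$ and $\nu'=-\kappa\tau$, where $\kappa\ge0$ and $\int_0^\ell\kappa=\pi$.

Take $\sigma\in C_0^\infty(0,s_1)$ with $0\le\sigma\le16$, extended by zero. Set $\varrho(s)=\exp\int_0^s\sigma$ and $\varrho_1=\varrho(\ell)$. Notice that $\kappa\varrho'\equiv0$. We have
\[
I\doteq\int_0^\ell\varrho^{-4}\Big(\frac58\sigma-8-\Lambda\kappa\Big)
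=\frac5{32}(1-\varrho_1^{-4})-8\int_0^{s_1}\varrho^{-4}-\varrho_1^{-4}(8\ell_0+8s_1+\pi\Lambda).
\]
As $\sigma\to16$ a.e.\ in $(0,s_1)$, the right-hand side tends to
\[
\frac1{32}\big(1-e^{-64s_1}\big)-e^{-64s_1}(8\ell_0+8s_1+\pi\Lambda),
\]
which is positive for large $s_1$. We fix $s_1$ and $\sigma$ such that $I>0$; then $\varrho_1>1$. With $c_0=I/\ell$, we define
\[
P(s)=\int_0^s\Big[\varrho^{-4}\Big(\frac58\sigma-8-\Lambda\kappa\Big)-c_0\Big],\qquad\text{so that}\quad P(0)=P(\ell)=0 .
\]

On the unit disc $D\subset\R^2$ consider the profile $f(\xi)=(1-|\xi|^2)^2$. It satisfies
\begin{equation}\label{profile}
\Delta f+2\sigma f^2\ge\frac58\sigma-8\quad\text{in }\overline D,\qquad\text{whenever }0\le\sigma\le16 .
\end{equation}
Indeed, with $z=1-|\xi|^2\in[0,1]$ the left-hand side equals $8-16z+2\sigma z^4$. This is at least $-8$ when $\sigma=0$. When $\sigma=16$ its minimum is $2$, attained at $z=\frac12$. Both sides of \eqref{profile} are affine in $\sigma$, and the inequality follows. Consequently
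\begin{equation}\label{G}
G(s,\xi)\doteq\varrho^{-4}(\Delta f+2\sigma f^2)-P'\ge c_0+\Lambda\kappa\varrho^{-4}\qquad\text{in }[0,\ell]\times\overline D .
\end{equation}

\smallskip\noindent
\textit{Step 2: the flow.} For small $\alpha>0$, the map
\[
\Psi(s,\xi)=\gamma(s)+\alpha\varrho(s)\big(\xi_1\nu(s)+\xi_2e_3\big)
\]
is a diffeomorphism of $[0,\ell]\times\overline D$ onto the closure of a tube $T$. Its Jacobian is $J=\alpha^2\varrho^2(1-\alpha\varrho\kappa\xi_1)$. In the coordinates $(s,\xi)$ we have
\begin{equation}\label{grad}
\nabla=\frac{\tau}{1-\alpha\varrho\kappa\xi_1}\,(\partial_s-\sigma\,\xi\cdot\nabla_\xi)+\frac1{\alpha\varrho}(\nu\,\partial_{\xi_1}+e_3\,\partial_{\xi_2}).
\end{equation}
Define
\[
U=\frac fJ\,\partial_s\Psi=\frac{f}{\alpha^2\varrho^2}\big[\tau+\alpha\varrho'(\xi_1\nu+\xi_2e_3)\big],\qquad p=\frac{P(s)}{\alpha^4},
\]
where the second expression for $U$ uses $\kappa\varrho'\equiv0$. The field $U$ is the Piola transform of $(f(\xi),0,0)$, so it is solenoidal and belongs to $\mathcal W(T)$. Its direction $\hat u=U/|U|=\tau+O(\alpha)$ extends smoothly to $\overline T$. Near the two discs $U$ does not depend on $x_1$, and on the discs $p=0$. Therefore
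\begin{equation}\label{dn}
\frac{\partial U}{\partial n}-p\hat n=0\qquad\text{on both discs}.
\end{equation}

From \eqref{grad} and from $U\cdot\nabla=fJ^{-1}\partial_s$ we obtain, uniformly in $\overline T$ as $\alpha\to0$,
\[
\begin{gathered}
\alpha^4\Delta U=\varrho^{-4}\Delta f\,\tau+O(\alpha),\qquad\alpha^4\nabla p=P'\tau+O(\alpha),\\
\alpha^4(U\cdot\nabla)U=\varrho^{-4}f^2\big(-2\sigma\tau+\kappa\nu+O(\alpha)\big).
\end{gathered}
\]
For $t\in\R$ let $F_t=\Delta U-t(U\cdot\nabla)U-\nabla p$ and $F_t^\perp=F_t-(F_t\cdot\hat u)\hat u$. Then
\[
\alpha^4F_1=G\tau-\kappa\varrho^{-4}f^2\nu+O(\alpha).
\]
By \eqref{G} we have $G\ge c_0$ and $\kappa\varrho^{-4}f^2\le G/\Lambda$. We can thus fix $\alpha$ so small that
\begin{equation}\label{angle}
F_1\cdot\hat u>0\quad\text{and}\quad|F_1^\perp|\le\frac2\Lambda\,F_1\cdot\hat u\qquad\text{in }\overline T .
\end{equation}
From now on constants may depend on $\alpha$.

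\smallskip\noindent
\textit{Step 3: the friction.} For $t,m\in\R$ define the symmetric matrix
\[
M_{t,m}=\frac1{|U|}\Big[(F_t\cdot\hat u)\,\mathbb I+F_t^\perp\otimes\hat u+\hat u\otimes F_t^\perp\Big]+m\,(\mathbb I-\hat u\otimes\hat u).
\]
Then $M_{t,m}U=F_t$. Integrating by parts and using \eqref{dn}, we get for all $t,m$
\begin{equation}\label{eqU}
\int_T\big[\nabla U\cdot\nabla\varphi+M_{t,m}U\cdot\varphi+t\,(U\cdot\nabla)U\cdot\varphi\big]=0\qquad\forall\varphi\in\mathcal W(T).
\end{equation}
Hence the pair $U_*=tU$, $M_*=M_{t,m}$ satisfies (b). We have $|M_{t,m}|\le C/f$ and $f\ge(1-|\xi|)^2$. Hardy's inequality on each cross-section gives
\begin{equation}\label{hardy}
\int_T\frac{|w|^2}f\le C\int_T|\nabla w|^2\qquad\forall w\in\mathcal W(T),
\end{equation}
and (a) follows.

The eigenvalues of $|U|M_{1,0}$ are $F_1\cdot\hat u$ and $F_1\cdot\hat u\pm|F_1^\perp|$. By \eqref{angle} and the choice of $\Lambda$, this matrix stays in a compact subset of the interior of $\mathcal C$. Since $|U|M_{t,m}$ is continuous in $(x,t,m)\in\overline T\times\R^2$, the matrix $M_{t,m}$ takes values in $\mathcal C$ for all $(t,m)$ close to $(1,0)$. It remains to find such a pair for which (c) holds.

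\smallskip\noindent
\textit{Step 4: nondegeneracy along the streamlines.} The form appearing in (c) is
\[
\mathcal L_{t,m}(w,\varphi)=\int_T\big[\nabla w\cdot\nabla\varphi+M_{t,m}w\cdot\varphi+t\big((U\cdot\nabla)w+(w\cdot\nabla)U\big)\cdot\varphi\big].
\]
Since $|(U\cdot\nabla)U|\le C|U|$, the matrix $M_{t,m}-M_{1,0}$ is bounded. Therefore $\mathcal L_{t,m}$ is the sum of the scalar product $\int_T[\nabla w\cdot\nabla\varphi+M_{1,0}w\cdot\varphi]$ and of a compact form which is affine in $(t,m)$. We say that such a form is \textit{nondegenerate} if its kernel is trivial. By the Fredholm alternative and the spectral theory of compact operators, if a one-parameter affine family of this kind is nondegenerate for one value of the parameter, then it is nondegenerate for all but countably many values.

Consider the closed subspace $\mathcal W_\parallel=\{w\in\mathcal W(T)\ |\ w\times\hat u=0\}$. Its elements have the form $w=\zeta U$, where $\zeta$ is of class $H^1$ away from the lateral surface. Since $0=\nabla\cdot w=U\cdot\nabla\zeta$, the function $\zeta$ depends only on $\xi$. Cutting off in $\xi$ with the help of \eqref{hardy}, and then mollifying, we see that the fields with $\zeta\in C_0^\infty(D)$ are dense in $\mathcal W_\parallel$. For these fields
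\[
|\nabla w|^2=|U|^2|\nabla\zeta|^2+\nabla U\cdot\nabla(\zeta^2U),\qquad(U\cdot\nabla)w=(w\cdot\nabla)U=\zeta\,(U\cdot\nabla)U .
\]
Using \eqref{eqU} with $\varphi=\zeta^2U$, and then $U\cdot\nabla=fJ^{-1}\partial_s$, we find
\[
\mathcal L_{t,m}(w,w)=\int_T|U|^2|\nabla\zeta|^2+t\int_T\zeta^2\,U\cdot\nabla\frac{|U|^2}2
=\int_T|U|^2|\nabla\zeta|^2-t\,\frac{1-\varrho_1^{-4}}{2\alpha^4}\int_D\zeta^2f^3\,d\xi .
\]
In particular $\mathcal L_{-1,0}(w,w)\ge c\int_Tf|w|^2$ for some $c>0$, and by density this holds on all of $\mathcal W_\parallel$. So the restriction of $\mathcal L_{t,0}$ to $\mathcal W_\parallel\times\mathcal W_\parallel$ is nondegenerate for $t=-1$, hence for all but countably many $t$. We fix such a value of $t$ close to $1$.

\smallskip\noindent
\textit{Step 5: nondegeneracy in all directions.} We claim that $\mathcal L_{t,m}$ is nondegenerate on $\mathcal W(T)$ for large $m$. Otherwise there are $m_k\to\infty$ and $w_k\in\mathcal W(T)$ with $\|\nabla w_k\|_{L^2(T)}=1$ and $\mathcal L_{t,m_k}(w_k,\cdot)=0$. Testing with $w_k$ and using $M_{t,0}\ge0$, we obtain
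\[
1+m_k\|w_k\times\hat u\|_{L^2(T)}^2\le C\|w_k\|_{L^2(T)} .
\]
A subsequence therefore converges, weakly in $\mathcal W(T)$ and strongly in $L^2(T)$, to some $w\in\mathcal W_\parallel$ with $w\neq0$. For $\varphi\in\mathcal W_\parallel$ we have $\mathcal L_{t,0}(w_k,\varphi)=\mathcal L_{t,m_k}(w_k,\varphi)=0$. Hence $\mathcal L_{t,0}(w,\varphi)=0$, which contradicts Step 4.

It follows that $\mathcal L_{t,m}$ is nondegenerate for all but countably many $m$. Choosing such a value close to $0$ completes the proof.
\end{proof}

\subsection{Multiplicity of weak solutions}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\ge1$ be an integer and let $0<r<L/3$. There exists an admissible obstacle $K$ of class $C^\infty$, with $\overline K\subset\Pi_r$, having the following property. For every $\eta>0$ and every inflow $h$ such that
\[
\N(h)\le\frac54\,\frac\eta{\sqrt L},
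\]
problem \eqref{ns} has at least $2^N$ weak solutions. In particular, it has at least $2^N-1$ nontrivial weak solutions when $h=0$.
\end{theorem}
\begin{proof}
Replacing $u$ and $h$ by $u/\eta$ and $h/\eta$, we may assume that $\eta=1$.

\smallskip\noindent
\textit{Step 1: the obstacles.} Properties (a)--(c) of Proposition \ref{tube} and the cone $\mathcal C$ are invariant under rigid motions and under the scaling
\[
T\mapsto\lambda T,\qquad U_*\mapsto\lambda^{-1}U_*(\cdot/\lambda),\qquad M_*\mapsto\lambda^{-2}M_*(\cdot/\lambda).
\]
We can thus take $N$ small copies $(T_j,U_j,M_j)$ whose discs lie on $\Gamma_O$, and such that the sets $\overline{T_j}$ are pairwise disjoint and contained in $(L-r,L]\times(-r,r)^2$. Let $A=\Pi_r\setminus\bigcup_jT_j$. Let $M=M_j$ in $T_j$ and $M=0$ outside $\Pi_r$, and put $S=S_{A,M}$. By (a), the variational problem that defines $S$ is posed on the whole of
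\begin{equation}\label{split}
\V_*^A=\V_*^{\Pi_r}\oplus\mathcal W(T_1)\oplus\dots\oplus\mathcal W(T_N),
\end{equation}
where fields are extended by zero. The summands live on disjoint sets, so all the equations below decouple. Theorem \ref{realize} provides smooth admissible obstacles $K_n\Subset\Pi_r$ with $S_{K_n}\weak S$.

We show that $K=K_n$ has the required property for all large $n$. Suppose not. Along a subsequence there are then inflows $h_n$ for which \eqref{ns} with $K=K_n$ has fewer than $2^N$ weak solutions, while the Stokes flows $v_n=v_{h_n}\in\V^{K_n}$ satisfy $\|v_n\|\le\frac54L^{-1/2}$. We may assume that $v_n\weak v$ in $\V$, so that $v_n\to v$ in $X$. Since $v_n\perp\V_*^{K_n}\supset\V_*^{\Pi_r}$, we have
\begin{equation}\label{limitv}
v\perp\V_*^{\Pi_r},\qquad\|v\|\le\tfrac54L^{-1/2}.
\end{equation}

\smallskip\noindent
\textit{Step 2: $v$ vanishes in $\Pi_r$.} Let $\chi=\chi(x_1)$ be smooth, with $\chi(-L)=1$ and $\chi=0$ for $x_1\ge0$. There is a bounded linear operator $Z:L^2(Q\setminus\overline{\Pi_r})\to H^1(Q)$ such that $\nabla\cdot Zg=g$ in $Q\setminus\overline{\Pi_r}$, and $Zg=0$ in $\Pi_r$ and on $\partial Q\setminus\Gamma_O$. It is obtained from Bogovskii's operator on $Q\setminus\overline{\Pi_r}$, after correcting the mean of $g$ by a multiple of a fixed field with nonzero flux through $\Gamma_O\setminus\overline{\Pi_r}$. For $w\in\V$ set
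\[
\mathcal Pw=\chi w-Z(\nabla\chi\cdot w).
\]
Then $\mathcal Pw\in\V^{\Pi_r}$, and $\mathcal Pw=w$ on $\Gamma_I$.

Let $g\in L^2(Q)$ be a vector field that vanishes outside $\Pi_r$, and let $\phi_n=S_{K_n}g$. Then $\phi_n\weak\phi=Sg$, and $\phi$ vanishes outside $\Pi_r$ by \eqref{split}. The fields $v_n-\mathcal Pv_n$, $\phi_n$ and $\mathcal P\phi_n$ belong to $\V_*^{K_n}$, and $v_n$ is orthogonal to this space. Hence
\[
\int_Qg\cdot v_n=\int_Qg\cdot(v_n-\mathcal Pv_n)=\langle\phi_n,v_n-\mathcal Pv_n\rangle=\langle\mathcal P\phi_n,v_n\rangle-\langle\phi_n,\mathcal Pv_n\rangle .
\]
In the last expression the two terms $\int_Q\chi\nabla\phi_n\cdot\nabla v_n$ cancel. Each remaining term is the product of a weakly and a strongly convergent sequence in $L^2(Q)$. Therefore
\[
\int_Qg\cdot v=\langle\mathcal P\phi,v\rangle-\langle\phi,\mathcal Pv\rangle=0,
\]
because $\mathcal P\phi=0$, while $\phi$ and $\mathcal Pv$ live on disjoint sets. Since $g$ is arbitrary, $v\in\V^{\Pi_r}$.

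\smallskip\noindent
\textit{Step 3: solutions of the limit problem.} In view of \eqref{limitv} and Step 2, the proof of Theorem \ref{small}(ii) applies with $K$ replaced by $\Pi_r$, $v_h$ replaced by $v$, and $\beta=\sqrt L/3$. It yields $u_0\in v+\V_*^{\Pi_r}$ such that
\[
\langle u_0,\varphi\rangle+b(u_0,u_0,\varphi)=0\quad\forall\varphi\in\V_*^{\Pi_r},\qquad2\beta\|u_0\|<1 .
\]
For each subset $\mathcal J\subset\{1,\dots,N\}$ let
\[
u^{\mathcal J}=u_0+\sum_{j\in\mathcal J}U_j .
\]
These are $2^N$ distinct elements of $X$. By Lemma \ref{lemX}, the map
\[
\mathcal G:X\times\mathcal L(X',X)\times X\to X,\qquad\mathcal G(u,\widetilde S,\tilde v)=u-\tilde v+\widetilde SB(u,u),
\]
is smooth. By \eqref{split} and (b) we have $\mathcal G(u^{\mathcal J},S,v)=0$.

At this point the derivative of $\mathcal G$ with respect to $u$ is
\[
w\mapsto w+S\big(B(u^{\mathcal J},w)+B(w,u^{\mathcal J})\big),
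\]
which is a compact perturbation of the identity. An element $w$ of its kernel belongs to $\V_*^A$, and we decompose it as $w=w_0+w_1+\dots+w_N$ according to \eqref{split}. Testing with $w_0$ gives $\|w_0\|^2\le2\beta\|u_0\|\|w_0\|^2$, so $w_0=0$. For $j\in\mathcal J$ we have $w_j=0$ by (c). For $j\notin\mathcal J$ we have $\int_{T_j}[|\nabla w_j|^2+M_jw_j\cdot w_j]=0$, so again $w_j=0$. Hence the derivative is an isomorphism of $X$.

\smallskip\noindent
\textit{Step 4: conclusion.} By \eqref{normconv}, $(S_{K_n},v_n)\to(S,v)$ in $\mathcal L(X',X)\times X$. For large $n$, the implicit function theorem provides fields $u_n^{\mathcal J}$ such that
\begin{equation}\label{final}
u_n^{\mathcal J}=v_n-S_{K_n}B(u_n^{\mathcal J},u_n^{\mathcal J}),\qquad u_n^{\mathcal J}\to u^{\mathcal J}\ \text{ in }X .
\end{equation}
The identity in \eqref{final} shows that $u_n^{\mathcal J}\in v_n+\V_*^{K_n}$ and that \eqref{weak} holds. So each $u_n^{\mathcal J}$ is a weak solution with obstacle $K_n$ and inflow $h_n$. For large $n$ these $2^N$ solutions are distinct, which is a contradiction.
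\end{proof}

\begin{remark}
Take $L=\eta=N=1$ and $h=0$ in Theorem \ref{main}, and rescale. We obtain an absolute constant $C_*$ with the following property: for all $L$ and $\eta$ there is an admissible obstacle for which the zero inflow generates a nontrivial solution with $\|u\|=C_*\eta/\sqrt L$. Thus the radius of uniqueness in Corollary \ref{smallcor}, which is valid for all obstacles, can be improved at most by an absolute factor.
\end{remark}

\section{On the drag exerted on the obstacle}\label{forces}

Let $u$ be a weak solution of \eqref{ns}. By \cite[Proposition 4.1]{sperone}, the drag on $K$ is given by
\[
\mathcal D_K(u)=-\int_\Omega\big[\eta\,(\nabla u+\nabla u^{\intercal})\cdot\nabla q+(u\cdot\nabla)u\cdot q\big],
\]
where $q\in H_0^1(Q)$ is any solenoidal field equal to $e_1$ in $K$. For such a field $\int_Q\nabla u^\intercal\cdot\nabla q=0$, and therefore
\begin{equation}\label{drag}
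\mathcal D_K(u)=-\eta\langle u,q\rangle-b(u,u,q).
\end{equation}
By \eqref{weak}, formula \eqref{drag} remains true for every $q\in\V_*$ equal to $e_1$ in $K$. For the small solution of Corollary \ref{smallcor}, Proposition \ref{propb} then gives
\[
|\mathcal D_K(u)|\le\Big(\eta+\frac{\sqrt L}3\|u\|\Big)\|u\|\,\|q\|\le\sqrt3\,\eta\,\N(h)\,\|q\| .
\]
No bound of this kind holds for all weak solutions. Even without inflow, an arbitrarily small body may be pushed upstream by an arbitrarily large force.

\begin{corollary}
There is an absolute constant $c>0$ such that the obstacle in Theorem \ref{main} can be chosen with the following additional property: for $h=0$ and every $\eta>0$, some weak solution of \eqref{ns} satisfies
\[
\mathcal D_K(u)\le-cN\eta^2 .
\]
\end{corollary}
\begin{proof}
By scaling we may assume that $\eta=1$. Let $\chi$ be smooth, equal to $1$ near $\overline{\Pi_r}$ and to $0$ near $\partial Q\setminus\Gamma_O$. The field $q=\frac12\nabla\times(\chi\,e_1\times x)$ belongs to $\V_*$ and equals $e_1$ in $\Pi_r$, so it can be used in \eqref{drag} for every $K_n$. Since $q$ is smooth, the right-hand side of \eqref{drag} is a continuous function of $u\in X$, by Lemma \ref{lemX} and its proof.

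Apply Steps 3 and 4 of the proof of Theorem \ref{main} with $v_n=v=u_0=0$ and $\mathcal J=\{1,\dots,N\}$. By \eqref{final} and the divergence theorem,
\[
\lim_{n\to\infty}\mathcal D_{K_n}(u_n^{\mathcal J})=-\sum_{j=1}^N\int_{T_j}(U_j\cdot\nabla)U_j\cdot e_1=-\sum_{j=1}^N\int_{\Gamma_O}(U_j\cdot e_1)^2 .
\]
The last integral is invariant under the scaling used to place the tubes. It therefore equals $2c$, where $c=\frac12\int_{\partial T\cap\{x_1=0\}}(U_*\cdot e_1)^2>0$. It suffices to take $n$ large.
\end{proof}

\end{document}
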